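\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\no}{\noindent}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Characterization of the eigenvalues and resonances\\
of a junction of two periodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

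\begin{abstract}
\no We study the Schr\"odinger operator $T$ on the line whose potential is a periodic
function $p_1$ for $x<0$ and a periodic function $p_2$ for $x>0$. No symmetry is assumed,
and infinitely many gaps may be open. We prove four results.
i) For 1-periodic potentials with a given common spectrum, we find necessary and sufficient
conditions for a set to be the set of eigenvalues and resonances of $T$.
ii) If two such potentials are different, then some finite gap contains exactly one
eigenvalue. Apart from the known upper bounds, this is the only restriction on the numbers
of eigenvalues in the gaps.
iii) For any $p_2$ and any choice of one eigenvalue or resonance in each finite gap, exactly
one isospectral $p_1$ produces them.
iv) We determine all possible sequences of numbers of eigenvalues, both for general
junctions and for dislocations. In particular, a junction with infinitely many finite gaps
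can have two eigenvalues in each of them, while a dislocation cannot.
\end{abstract}

\section{Introduction}

Let $\T=\R/\Z$ and let $\chi_\pm$ be the indicator functions of the half-lines $\R_\pm$.
This paper concerns the operator
\begin{equation}\label{T}
T=T(p_1,p_2)=-\frac{d^2}{dx^2}+\chi_-p_1+\chi_+p_2\quad\text{in }L^2(\R),
\qquad p_1\in L^1(\tau\T),\ \ p_2\in L^1(\T),
\end{equation}
where $\tau>0$ and all potentials are real. Following Korotyaev \cite{K3}, we call the
potential in \eqref{T} biperiodic. The case $p_1=p$, $p_2=p(\cdot+t)$ is called a dislocation.
Put $H_j=-d^2/dx^2+p_j$. By \cite[Theorem 2.1]{K3}, the continuous spectrum of $T$ is
$\sigma(H_1)\cup\sigma(H_2)$, it contains no eigenvalues, and each of its gaps contains at
most two eigenvalues. List the non-empty gaps from left to right and let $d_0,d_1,\dots$ be
the numbers of eigenvalues in them. We call $(d_n)$ the \emph{counting sequence} of $T$. In
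the infinite gap the difference of the two Weyl functions is finite and strictly monotone, so
\begin{equation}\label{bounds}
d_0\in\{0,1\},\qquad d_n\in\{0,1,2\},\quad n\ge1 .
\end{equation}

Two partial converses were obtained in \cite{K3}. First, if $p_2$ is even, then any sequence
of zeros and ones in the open finite gaps is produced by a unique even $p_1$ with the same
spectrum (Theorem 2.3 there). Second, for finite $N$, a dislocation can have any
prescribed sequence of zeros and twos in its first $N$ finite gaps (Theorem 2.5 there). These
results leave open which infinite sequences occur and where the eigenvalues can lie.
We obtain the following answers.

\medskip
{\it
\no i) When $p_1,p_2\in L^2(\T)$ have a given common spectrum, the possible positions of all
eigenvalues and resonances are characterized by a trace formula and two inequalities.

\no ii) A junction of two different isospectral potentials has exactly one eigenvalue in some
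finite gap. Every sequence \eqref{bounds} with this property occurs, whatever the common
spectrum is.

\no iii) The potential $p_2$ and one eigenvalue or resonance in each finite gap are free
data, and they determine the isospectral potential $p_1$.

\no iv) Every sequence \eqref{bounds} occurs for some biperiodic potential. It occurs for a
non-trivial dislocation if and only if $d_m=1$ for some $m\ge1$.}
\medskip

The proofs use the half-sum $S$ and the half-difference $A$ of the traceless parts of the two
monodromy matrices. In the isospectral case $S$ and $A$ anticommute. The eigenvalues and
resonances are the zeros of $\det S$, and $\det A$ has constant sign on the spectrum. The
necessary conditions and the uniqueness follow by counting zeros. For sufficiency we construct
$S$ and $A$ from their determinants, first as polynomial matrices and then by a passage to the
limit. This construction borrows three classical ideas: the counting proof of Legendre's
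theorem on ternary quadratic forms, an algebraic form of the Darboux transformation, and the
Jacobi--Mumford description of divisors by polynomial matrices \cite{Mu}. Result iv) is
proved by opening small gaps one after another.

The closest earlier work is \cite{K2,K3}. The fact that a dislocation has two states
on the two copies of each open finite gap is due to \cite{K2}. Dohnal, Plum and Reichel
\cite{DPR} used Pr\"ufer angles to count interface eigenvalues, mainly under symmetry and
monotonicity assumptions; we use the same angles. For media with inversion symmetry the
count is $0$ or $1$ and is governed by Zak phases, see \cite{XZC,TZ} and the recent paper
\cite{F}. The flow of eigenvalues as the dislocation parameter runs over a period is studied
in \cite{K2,HK,Dr,Go}. For Dirac operators, Korotyaev and Mokeev \cite{KM} prescribe the
count in finitely many gaps. For a periodic potential with a compactly supported
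perturbation, counts in all sufficiently high gaps are prescribed in \cite{K5}. Inverse
scattering on steplike finite-gap backgrounds is developed in \cite{BET}, for a class of
potentials that includes decaying perturbations of the junction. Our characterization is
similar in spirit to that of the resonances of compactly supported potentials in \cite{K4}.
We know of no earlier characterization for the operator \eqref{T}.

\section{Main results}

Let $p\in L^1(\T)$ and $H=-d^2/dx^2+p$. Denote by $\vt,\vp$ the solutions of $-u''+pu=\la u$
with $\vt(0)=\vp'(0)=1$, $\vt'(0)=\vp(0)=0$. Put
\[
U(x,\la)=\mat{\vt&\vp\\ \vt'&\vp'}(x,\la),\quad \Delta=\tfrac12\Tr U(1,\cdot),\quad
M=U(1,\cdot)-\Delta I=\mat{-a&\vp\\ c&a}.
\]
Here and below $\vp(\la)$ stands for $\vp(1,\la)$. We have
\[
M^2=R\,I,\qquad R=\Delta^2-1=a^2+\vp c .
\]
The spectrum $\sigma(H)=\{R\le0\}$ is the union of the bands $[\al_{n-1}^+,\al_n^-]$, $n\ge1$.
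We write $\al_0=\al_0^+$, $\ga_0=(-\infty,\al_0)$, $\ga_n=(\al_n^-,\al_n^+)$ and
$I_n=[\al_n^-,\al_n^+]$. A gap is \emph{open} if it is non-empty and \emph{degenerate} otherwise.
Let $\cN$ be the set of $n\ge1$ for which $\ga_n$ is open. It is non-empty unless $p$ is constant.
Two 1-periodic potentials are \emph{isospectral} if they have the same $\Delta$; as is well
known, this means that they have the same spectrum. For $p\in L^2(\T)$, let $\Iso(p)$ be the set of all
potentials in $L^2(\T)$ isospectral to $p$.

For $n\in\cN\cup\{0\}$ define the doubled gap
\[
\Ga_n=\{\xi=(\la,y)\in\overline{\ga}_n\times\R:\ y^2=R(\la)\},\qquad \xi^*=(\la,-y).
\]
It is a circle if $n\in\cN$ and a line if $n=0$. The point $\xi$ lies on the \emph{first sheet} if
$|\Delta+y|<1$, on the \emph{second sheet} if $|\Delta+y|>1$, and is an \emph{edge} if $y=0$. The set
\[
\ell(\xi)=\ell(\xi,p)=\ker\bigl(M(\la)-y\bigr)\subset\R^2
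\]
is the line of Cauchy data at $0$ of the Floquet solutions with multiplier $\Delta+y$.
These solutions decay at $+\infty$ on the first sheet and at $-\infty$ on the second sheet.

Let $p_1,p_2$ be isospectral. An index $j$ will indicate that an object belongs to $p_j$. A point
$\xi\in\Ga_n$ is a \emph{state} of $T(p_1,p_2)$ if
\[
\ell_2(\xi)=\ell_1(\xi^*).
\]
The states on the first sheet are the eigenvalues of $T$. Those on the second sheet are the
eigenvalues of $T(p_2,p_1)$, that is, the resonances of $T$ (see \cite[Theorem 2.1]{K3}). A state at
an edge is called virtual.

By a \emph{configuration} we mean a set $Z$ consisting of one point of $\Ga_0$ and two distinct
points of each $\Ga_n$, $n\in\cN$. The states always form a configuration (Lemma \ref{Lstates}).
Denote the $\la$-coordinates of the points of $Z$ by $z_0$ and $z_n^-\le z_n^+$, and put
\begin{equation}\label{f}
f(\la)=\frac{\la-z_0}{\la-\al_0}\prod_{n\in\cN}\frac{(\la-z_n^-)(\la-z_n^+)}{(\la-\al_n^-)(\la-\al_n^+)} .
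\end{equation}
Our main result is the following.

\begin{theorem}\label{T1}
Let $p\in L^2(\T)$ be non-constant. A configuration $Z$ is the set of states of $T(p_1,p_2)$ for some
$p_1,p_2\in\Iso(p)$ if and only if the following three conditions hold.

\no{\rm(A)} The series below, taken in increasing order of $n$, converges, and
\[
z_0-\al_0+\sum_{n\in\cN}\bigl(z_n^-+z_n^+-\al_n^--\al_n^+\bigr)=0 .
\]
\no{\rm(B)} $f\ge1$ in the interior of $\sigma(H)$.

\no{\rm(C)} If $n\in\cN$ and the two points of $Z\cap\Ga_n$ lie on the same sheet, then $f(\la)\ge1$ for some $\la\in\ga_n$.
\end{theorem}

\no{\it Remark.} Conditions (A) and (B) do not involve the sheets. Thus the sheet of the lowest
state can be changed at will, and two non-virtual states of a finite gap can always be placed on
opposite sheets, in either order.

\medskip
Next we count the eigenvalues.

\begin{theorem}\label{T2}
i) Let $p_1,p_2\in L^1(\T)$ be isospectral and $p_1\ne p_2$. Then for some $m\in\cN$ the
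states on $\Ga_m$ are one eigenvalue and one resonance.

\no ii) Let $p\in L^2(\T)$. Let $d_0\in\{0,1\}$ and $d_n\in\{0,1,2\}$, $n\in\cN$, where $d_m=1$ for at
least one $m\in\cN$. Then there are $p_1,p_2\in\Iso(p)$ such that $T(p_1,p_2)$ has exactly $d_n$
eigenvalues in $\ga_n$ for every $n\in\cN\cup\{0\}$, and has no virtual states.
\end{theorem}

\no{\it Remark.} By i), \emph{every} dislocation with $p(\cdot+t)\ne p$ has an eigenvalue.
It also follows that \cite[Theorem 2.5]{K3} does not extend to $N=\infty$.

\medskip
Now fix the right potential. The next theorem is the counterpart of \cite[Theorem 2.3]{K3}
without evenness. The datum $0$ or $1$ in each gap is replaced by a point of a circle.

\begin{theorem}\label{T3}
Let $p\in L^2(\T)$ be non-constant.

\no i) For any points $\xi_n\in\Ga_n$, $n\in\cN$, there is exactly one $p_1\in\Iso(p)$ such that all
$\xi_n$ are states of $T(p_1,p)$.

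\no ii) Any subset of $\bigcup_{n\in\cN}\ga_n$ with at most one point in each gap is the set of all
eigenvalues of $T(p_1,p_2)$ for some $p_1,p_2\in\Iso(p)$.
\end{theorem}

Finally we consider general junctions and dislocations, with the spectrum no longer prescribed.

\begin{theorem}\label{T4}
Let $d=(d_0,d_1,\dots)$ be a finite or infinite sequence.

\no i) It is the counting sequence of some operator \eqref{T} if and only if \eqref{bounds} holds.

\no ii) It is the counting sequence of some dislocation $T(p,p(\cdot+t))$ with $p(\cdot+t)\ne p$ if and
only if \eqref{bounds} holds and $d_m=1$ for some $m\ge1$.

\no In both cases the potentials can be taken locally square integrable.
\end{theorem}

\no{\it Remark.} The period $\tau$ in i) is produced by the construction; we do not claim that
$\tau=1$ is always possible. For non-isospectral junctions we do not characterize the positions of the
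eigenvalues, nor the resonances on the two additional sheets described in \cite{K3}.

\section{The Hill operator}

We collect standard facts, valid for $p\in L^1(\T)$; see \cite{M,PT}. We have
$\al_n^\pm=(\pi n)^2+O(1)$. The zeros $\mu_n$, $n\ge1$, of $\vp$ satisfy $\mu_n\in I_n$, and
\begin{equation}\label{prod}
R(\la)=(\al_0-\la)\prod_{n\ge1}\frac{(\al_n^--\la)(\al_n^+-\la)}{(\pi n)^4},\qquad
\vp(\la)=\prod_{n\ge1}\frac{\mu_n-\la}{(\pi n)^2}.
\end{equation}
At a degenerate gap $M=0$. At an end of an open gap $M\ne0$, because $\det M=-R$ has a simple zero
there. Hence $M-y$ has rank one on $\Ga_n$, and $\ell(\xi,p)$ is continuous in $(\xi,p)$ as long as the gap stays open.

Put $E=e^{|\operatorname{Im}\sqrt\la|}$ and $p_0=\int_0^1p\,dx$. One iteration of the integral equations for
$\vt,\vp$ and the Riemann--Lebesgue lemma give, as $|\la|\to\infty$,
\begin{equation}\label{as}
\begin{aligned}
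\Delta&=\cos\sqrt\la+\frac{p_0\sin\sqrt\la}{2\sqrt\la}+o\bigl(E|\la|^{-1/2}\bigr),&
a&=o\bigl(E|\la|^{-1/2}\bigr),\\
\vp&=\frac{\sin\sqrt\la}{\sqrt\la}-\frac{p_0\cos\sqrt\la}{2\la}+o\bigl(E|\la|^{-1}\bigr),&
c&=-\sqrt\la\sin\sqrt\la+\frac{p_0}2\cos\sqrt\la+o(E).
\end{aligned}
\end{equation}
In particular, isospectral potentials have the same mean. Let $C_K$ be the circle
$|\la|=\pi^2(K+\frac12)^2$, $K=1,2,\dots$. On these circles and on the negative half-axis,
$|R|\asymp E^2$ and $|\vp|\asymp E|\la|^{-1/2}$ for large $|\la|$. Moreover,
\begin{equation}\label{sum}
\sum_{n\ge1}\frac1{\dist(\la,I_n)}=O\Bigl(\frac{\log K}{K}\Bigr),\qquad \la\in C_K .
\end{equation}
Hence any product $\prod(\la-\zeta_n)/(\la-\zeta_n')$ with $\zeta_n,\zeta_n'\in I_n$ tends to $1$ uniformly on $C_K$ as $K\to\infty$.

For $n\in\cN$ the line $\ell(\xi)$ is vertical at exactly one point of $\Ga_n$, the Dirichlet point
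$D_n=(\mu_n,a(\mu_n))$. For every $n\ge1$ define $G_n\in\R^2$ as follows: $|G_n|=|\ga_n|/2$, the first
component is $\frac12(\al_n^-+\al_n^+)-\mu_n$, and the sign of the second one is that of
$\log|\vp'(1,\mu_n)|$, which records the sheet of $D_n$. We use the following known result;
the first assertion is from \cite{K1} and the second from \cite{GT,KK}.

\begin{theorem}\label{Tgap}
The map $p\mapsto(G_n)_{n\ge1}$ is a homeomorphism from the set of potentials in $L^2(\T)$ with a fixed
mean onto $\ell^2\oplus\ell^2$. Two such potentials are isospectral if and only if they have the same
sequence of gap lengths. Consequently, $u\mapsto(D_n(u))_{n\in\cN}$ is a homeomorphism from $\Iso(p)$ onto the
compact space $\prod_{n\in\cN}\Ga_n$.
\end{theorem}

Let $m(\xi)$ be the slope of $\ell(\xi)$. For $n\in\cN$ parametrize $\Ga_n$ by a $2\pi$-periodic
function $\xi(\omega)$, where $\la=\frac12(\al_n^-+\al_n^+)-\frac12|\ga_n|\cos\omega$ and the first sheet
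corresponds to $0<\omega<\pi$. Then $\xi(-\omega)=\xi(\omega)^*$. Write
$\ell(\xi(\omega))=\R\,(\cos\beta(\omega),\sin\beta(\omega))$ with $\beta$ continuous.

\begin{lemma}\label{Lrot}
The function $\beta$ is strictly increasing, and $\beta(\omega+2\pi)=\beta(\omega)+\pi$. If $\Ga_0$ is
traversed from the first sheet to the second, then $m$ increases strictly from $-\infty$ to $+\infty$.
\end{lemma}

\begin{proof}
On the first and second sheets $m$ equals the Weyl function $m^+$ and $m^-$ respectively. Here
$m^\pm=\psi_\pm'(0)$, where $\psi_\pm\in L^2(\R_\pm)$ is the solution with $\psi_\pm(0)=1$. The identity
$\partial_\la m^\pm=\pm\int_{\R_\pm}\psi_\pm^2\,dx$ gives the monotonicity. In one turn around $\Ga_n$ the line
is vertical exactly once, so $\beta$ gains $\pi$. On $\Ga_0$ the line is never vertical, and
$m^\pm\sim\mp|\la|^{1/2}$ as $\la\to-\infty$.
\end{proof}

We shall approximate $M$ by polynomial matrices. Put $\cN_K=\cN\cap[1,K]$ and
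\[
R_K=(\al_0-\la)\prod_{n\in\cN_K}(\al_n^--\la)(\al_n^+-\la),\qquad
e_K=\prod_{n\le K}(\pi n)^{-2}\prod_{n\le K,\ n\notin\cN}(\al_n^+-\la).
\]
By \eqref{prod}, $e_K^2R_K\to R$ locally uniformly. A \emph{divisor} for $R_K$ is a family
$D=(\mu_n,y_n)_{n\in\cN_K}$ with $\mu_n\in I_n$ and $y_n^2=R_K(\mu_n)$. Put $\vp_D=\prod(\mu_n-\la)$, and let
$a_D$ be the polynomial with $\deg a_D<\deg\vp_D$ and $a_D(\mu_n)=y_n$.

\begin{lemma}\label{Lappr}
Let $p\in L^2(\T)$, and for all large $K$ let $D^K$ be a divisor for $R_K$. Then there is $u\in\Iso(p)$ such that, along
a subsequence, $e_K\vp_{D^K}\to\vp(\cdot,u)$ and $e_Ka_{D^K}\to a(\cdot,u)$ locally uniformly in $\mathbb C$.
\end{lemma}

\begin{proof}
Choose a subsequence along which $(\mu_n^K,e_K(\mu_n^K)y_n^K)$ converges for each $n\in\cN$. The limit lies on $\Ga_n$.
By Theorem \ref{Tgap} these limits are the points $D_n(u)$ for some $u\in\Iso(p)$. The first assertion
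now follows from \eqref{prod}. Next,
\[
\frac{a_{D^K}}{\vp_{D^K}}=\sum_{n\in\cN_K}\frac{\rho_n^K}{\la-\mu_n^K},\qquad
\frac{a(\la,u)}{\vp(\la,u)}=\sum_{n\in\cN}\frac{\rho_n}{\la-\mu_n(u)},
\]
where the second expansion holds because $a/\vp\to0$ on $C_K$. For each $n$ we have $\rho_n^K\to\rho_n$.
Omitting the index $K$ in $\mu^K_k$, we have
\[
(\rho_n^K)^2=(\mu_n-\al_0)(\mu_n-\al_n^-)(\al_n^+-\mu_n)
\prod_{k\in\cN_K,\,k\ne n}\frac{(\al_k^--\mu_n)(\al_k^+-\mu_n)}{(\mu_k-\mu_n)^2}\le Cn^2|\ga_n|^2,
\]
since $\dist(I_k,I_n)\ge C^{-1}|k^2-n^2|$. As $\sum|\ga_n|/n<\infty$, the first sum converges to the second one
locally uniformly outside $\bigcup I_n$. This proves the second assertion outside $\bigcup I_n$, and the maximum
principle gives it everywhere.
\end{proof}

\section{Isospectral biperiodic potentials}

Throughout this section $p_1,p_2\in L^1(\T)$ are isospectral. On $\Ga_n$, $n\in\cN$, put $\Psi=\beta_2-\beta_1$.

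\begin{lemma}\label{Lstates}
i) There is exactly one state on $\Ga_0$. It is an eigenvalue if and only if $m_2>m_1$ at the edge $\al_0$.

\no ii) There are exactly two states on $\Ga_n$, $n\in\cN$. The number of eigenvalues in $\ga_n$ equals the number of
multiples of $\pi$ in the open interval
\begin{equation}\label{count}
\bigl(\Psi(0),\ \Psi(\pi)+\pi\bigr).
\end{equation}
There is a virtual state on $\Ga_n$ if and only if an end of this interval lies in $\pi\Z$.

\no iii) If the states on $\Ga_n$, $n\in\cN$, are not one eigenvalue and one resonance, then $\ell_1(\xi)=\ell_2(\xi)$ for some
$\xi\in\Ga_n$. If both lie on the same sheet, then $\xi$ is not an edge.
\end{lemma}

\begin{proof}
By Lemma \ref{Lrot}, $m_2(\xi)-m_1(\xi^*)$ increases strictly from $-\infty$ to $+\infty$ along $\Ga_0$. This proves i).
The point $\xi(\omega)$ is a state if and only if $\Phi(\omega)=\beta_2(\omega)-\beta_1(-\omega)\in\pi\Z$. The function $\Phi$ is
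strictly increasing and gains $2\pi$ in one turn. Also $\Phi(0)=\Psi(0)$ and $\Phi(\pi)=\Psi(\pi)+\pi$. This proves ii).
If $\Psi$ omits $\pi\Z$ on $[0,\pi]$, then by ii) there is one eigenvalue and no virtual state, so the other state is a
resonance. Finally, an edge with $\ell_1=\ell_2$ is a virtual state. This proves iii).
\end{proof}

Introduce the traceless matrices $S,A$ and the entire functions $N,F$ by
\[
S=\tfrac12(M_1+M_2),\qquad A=\tfrac12(M_2-M_1),\qquad N=-\det S,\qquad F=-\det A .
\]
Then $S^2=NI$ and $A^2=FI$. Since $M_1^2=M_2^2=RI$, we get $SA=-AS$ and $N+F=R$. Explicitly,
$4F=(a_2-a_1)^2+(\vp_2-\vp_1)(c_2-c_1)$. Therefore \eqref{as} gives
\begin{equation}\label{Fas}
F=o(E^2/|\la|),\qquad|\la|\to\infty .
\end{equation}
Substituting $\vp_jc_j=R-a_j^2$, we obtain
\begin{equation}\label{key}
4\vp_1\vp_2F=(\vp_1a_2-\vp_2a_1)^2-R(\vp_1-\vp_2)^2 .
\end{equation}
This identity is purely algebraic and holds for any two traceless matrices with square $RI$. Inside the bands $R<0$, and
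$\vp_1\vp_2>0$ by \eqref{prod}. Hence
\begin{equation}\label{Fpos}
F\ge0\quad\text{on }\sigma(H).
\end{equation}

\begin{lemma}\label{Luniq}
If for each $n\in\cN$ there is $\xi_n\in\Ga_n$ with $\ell_1(\xi_n)=\ell_2(\xi_n)$, then $p_1=p_2$.
\end{lemma}

\begin{proof}
Suppose that $F\not\equiv0$. At $\xi_n$ the matrix $A$ annihilates the common line, so $F$ has a zero in $I_n$.
By \eqref{Fpos}, the number of zeros of $F$ in $I_n$, counted with multiplicity, is even. So there are at least two,
say $\zeta_n^\pm$. At a degenerate gap $A=0$, so $F$ has at least a double zero there. Thus
\[
(\la-\al_0)\frac{F(\la)}{R(\la)}\prod_{n\in\cN}\frac{(\la-\al_n^-)(\la-\al_n^+)}{(\la-\zeta_n^-)(\la-\zeta_n^+)}
\]
is entire. By \eqref{sum} and \eqref{Fas} it tends to zero on $C_K$, so it vanishes identically, a contradiction.
Hence $F\equiv0$. On the bands both terms on the right of \eqref{key} are non-negative, so $\vp_1=\vp_2$ and $a_1=a_2$.
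The Weyl functions of $p_1$ and $p_2$ then coincide, and $p_1=p_2$ by the Borg--Marchenko theorem.
\end{proof}

\begin{lemma}\label{Lfact}
Let $F$ be any entire function satisfying \eqref{Fas}. Suppose that $R-F$ vanishes at points $z_0\le\al_0$ and
$z_n^\pm\in I_n$, $n\in\cN$. Suppose also that it vanishes at least twice at $z_n^\pm$ if $z_n^-=z_n^+$, and at each degenerate gap.
Then $R-F=Rf$ with $f$ given by \eqref{f}, and {\rm(A)} holds.
\end{lemma}

\begin{proof}
The function $(R-F)/(Rf)$ is entire and tends to $1$ on $C_K$, so it equals $1$. Hence $\log f=o(1/\la)$ on $C_K$.
For large $K$ the partial sum in (A) over $n\le K$, including the term $z_0-\al_0$, equals
\[
\frac1{2\pi i}\oint_{C_K}\la\frac{f'}f\,d\la=-\frac1{2\pi i}\oint_{C_K}\log f\,d\la=o(1).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}, necessity]
Let $\xi=(z,y)$ be a state and $v\in\ell_2(\xi)$. Then $M_2(z)v=yv=-M_1(z)v$, so $S(z)v=0$ and $N(z)=0$. If two states lie over the
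same $z$, then the corresponding lines span $\R^2$. So $S(z)=0$, and $N$ vanishes twice at $z$. The same is true at a degenerate
gap. Lemma \ref{Lfact} gives (A) and $f=1-F/R$. Now (B) follows from \eqref{Fpos}. If both states on $\Ga_n$ lie on the same sheet, then by Lemma \ref{Lstates} iii)
$F(\la)=0$ for some $\la\in\ga_n$. There $f(\la)=1$, which gives (C).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2} i)]
If there were no such $m$, then Lemmas \ref{Lstates} iii) and \ref{Luniq} would give $p_1=p_2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3} i)]
We have to solve the equations $\ell(\xi_n^*,p_1)=\ell(\xi_n,p)$, $n\in\cN$. Uniqueness follows from Lemma \ref{Luniq}.
By Theorem \ref{Tgap}, the potentials $u\in\Iso(p)$ with $D_n(u)=D_n(p)$ for all $n\in\cN\setminus\cN_K$ form a torus of dimension
$\#\cN_K$. The map $u\mapsto(\ell(\xi_n^*,u))_{n\in\cN_K}$ sends this torus continuously into the torus $(\R P^1)^{\cN_K}$ of the same
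dimension. It is injective by Lemma \ref{Luniq}, because for $n>K$ all these potentials have the same vertical line at $D_n(p)$.
Its image is compact, and it is open by invariance of domain. So the map is onto, and some $u_K$ solves the equations with $n\le K$.
Any limit point of $(u_K)$ in the compact set $\Iso(p)$ solves all of them.
\end{proof}

\section{Prescribed eigenvalues and resonances}

We first solve a polynomial version of the inverse problem. In the next lemma $R$ is a polynomial, and divisors $D$ and the
polynomials $\vp_D,a_D$ are defined for it as they were for $R_K$. The extra parameter $\kappa$ will later tend to $1$.

\begin{lemma}\label{Lpoly}
Let $g\ge1$, $\kappa>1$ and $z_0<\al_0<\al_1^-<z_1^-<z_1^+<\al_1^+<\dots<\al_g^-<z_g^-<z_g^+<\al_g^+$. Put
\[
R=(\al_0-\la)\prod_{n=1}^g(\al_n^--\la)(\al_n^+-\la),\quad
N=\kappa(z_0-\la)\prod_{n=1}^g(z_n^--\la)(z_n^+-\la),\quad F=R-N .
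\]
Assume that all zeros of $F$ are simple and that $F>0$ on the set $\{\la\in\R:R\le0\}$. For each zero $z$ of $N$ choose $y_z$ with $y_z^2=R(z)$.
Assume that $F$ has a zero in $(z_n^-,z_n^+)$ whenever $y_{z_n^-}y_{z_n^+}>0$.
Then there are real polynomial matrices $M_j=\bigl(\begin{smallmatrix}-a_j&\vp_j\\ c_j&a_j\end{smallmatrix}\bigr)$, $j=1,2$, with the following properties.

\no i) $M_1^2=M_2^2=RI$ and $(M_2-M_1)^2=4FI$.

\no ii) For each zero $z$ of $N$ there is a real vector $v\ne0$ with $M_2(z)v=y_zv=-M_1(z)v$.

\no iii) There are divisors $D^{(1)},D^{(2)}$ and numbers $s>0$, $r\in\R$ such that $(s-1)^2=4s(\kappa-1)$ and
\[
\vp_2=\vp_{D^{(2)}},\quad a_2=a_{D^{(2)}},\qquad \vp_1=s\vp_{D^{(1)}},\quad a_1=a_{D^{(1)}}+r\vp_{D^{(1)}} .
\]
\end{lemma}

\begin{proof}
Both $N$ and $F$ have degree $2g+1$. At a zero $z$ of $N$ we have $F(z)=R(z)=y_z^2>0$, so they have no common zero.
At a real zero $\zeta$ of $F$ we have $N(\zeta)=R(\zeta)>0$. For every zero $\zeta$ of $F$ choose $\eta_\zeta$ with $\eta_\zeta^2=N(\zeta)$ and
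$\eta_{\bar\zeta}=\overline{\eta_\zeta}$. The assumption on the numbers $y_z$ allows us to do this in such a way that
\begin{equation}\label{parity}
y_{z_n^-}\,y_{z_n^+}\prod_{\zeta\in(z_n^-,z_n^+)}\eta_\zeta<0,\qquad n=1,\dots,g .
\end{equation}

{\it Step 1: two anticommuting matrices.} We look for real polynomials $X,Y,W$ of degrees at most $2g,g,g$ such that
$X(z)=y_zW(z)$ at the zeros of $N$ and $X(\zeta)=\eta_\zeta Y(\zeta)$ at the zeros of $F$. These are $4g+2$ homogeneous real
linear equations in $4g+3$ unknowns, so there is a non-trivial solution. The polynomial $X^2-NY^2-FW^2$ has degree at most
$4g+1$ and has $4g+2$ zeros, so it vanishes. Moreover $W\not\equiv0$, since $N$ is not a square. The traceless matrices
\[
S=\mat{0&N\\1&0},\qquad A=\frac1W\mat{X&-NY\\ Y&-X}
\]
satisfy
\begin{equation}\label{quat}
S^2=NI,\qquad A^2=FI,\qquad SA=-AS .
\end{equation}
The $\R[\la]$-module $\R[\la]^2+A\,\R[\la]^2\subset\R(\la)^2$ is finitely generated and torsion free, so it is free of rank two.
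By \eqref{quat} it is invariant under $S$ and $A$. Passing to a basis of this module, we may assume that $S$ and $A$ are polynomial.

{\it Step 2: adjusting the signs.} Let $z$ be a zero of $N=-\det S$. Since it is simple, $S(z)$ is a non-zero nilpotent matrix, and its kernel
equals its range. By \eqref{quat}, $A(z)$ acts on this line as $y_z$ or as $-y_z$. This sign can be reversed as follows.
After a constant conjugation the line is spanned by $(1,0)$, and then $S_{21}(z)=A_{21}(z)=0$. Conjugate $S$ and $A$ by
$\operatorname{diag}(\la-z,1)$. The new matrices are polynomial, have the same diagonals, and are lower triangular at $z$.
The new $S(z)$ is again non-zero and nilpotent, so its kernel is spanned by $(0,1)$. On this vector $A(z)$ acts by $A_{22}(z)=-A_{11}(z)$.
At all other points the conjugating matrix is invertible, so the corresponding signs do not change.
The same argument applies at the real zeros of $F$, with $S$ and $A$ interchanged. After finitely many such steps,
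\begin{equation}\label{labels}
A(z)=y_z\ \text{ on }\ker S(z),\qquad S(\zeta)=\eta_\zeta\ \text{ on }\ker A(\zeta)
\end{equation}
for all zeros $z$ of $N$ and all real zeros $\zeta$ of $F$. Put $M_1=S-A$ and $M_2=S+A$. Then i) and ii) hold.

{\it Step 3: reduction.} Conjugation by a real polynomial matrix with non-zero constant determinant preserves \eqref{quat} and \eqref{labels}.
The entries $\vp_2,c_2$ never vanish identically, since $R$ is not a square. Choose the conjugation that minimizes $\deg\vp_2$.
Conjugation by $\bigl(\begin{smallmatrix}1&0\\h&1\end{smallmatrix}\bigr)$ keeps $\vp_2$ and replaces $a_2$ by $a_2+h\vp_2$, so we may
assume that $\deg a_2<\deg\vp_2$. Interchanging the basis vectors interchanges $\vp_2$ and $c_2$, so $\deg c_2\ge\deg\vp_2$.
Now $R=a_2^2+\vp_2c_2$ gives $\deg\vp_2\le g$.

{\it Step 4: the zeros of $\vp_j$.} If $B\ne0$ is real and traceless and $\det B\ge0$, then $B_{12}\ne B_{21}$. Put
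$\epsilon(B)=\sign(B_{12}-B_{21})$. This function is locally constant on the set of such matrices, and it equals $\sign B_{12}$
if $\det B>0$. In particular, $\epsilon(S)$ is constant on each of the intervals $[z_0,z_1^-]$, $[z_1^+,z_2^-],\dots,[z_g^+,\infty)$, where $N\le0$.

We claim that these constants alternate. The matrix $P=SA$ is traceless and $\det P=NF$. By \eqref{labels},
\[
P(z)=-y_zS(z),\qquad P(\zeta)=\eta_\zeta A(\zeta).
\]
The zeros of $F$ divide $[z_n^-,z_n^+]$ into closed intervals on which alternately $F\ge0$ and $F\le0$, with $F\ge0$ on the
first and the last one. On intervals of the first kind $\epsilon(P)$ is defined and constant. On those of the second kind the same is true of $\epsilon(A)$.
Passing from $z_n^-$ to $z_n^+$, we find that $\epsilon(S(z_n^+))\,\epsilon(S(z_n^-))$ is the sign of the product in \eqref{parity}. This proves the claim.

If $R(\la)<0$ and $-1\le b\le1$, then $\det(S+bA)=-N-b^2F\ge-R>0$. Hence $\sign\vp_1=\sign\vp_2=\epsilon(S)$ wherever $R<0$.
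Thus each $\vp_j$ has a zero $\mu_{j,n}$ in every interval $[\al_n^-,\al_n^+]$. Let $D^{(j)}$ be the divisor $(\mu_{j,n},a_j(\mu_{j,n}))$.
We get $\deg\vp_2=g$. After a constant diagonal conjugation, $\vp_2=\vp_{D^{(2)}}$ and $a_2=a_{D^{(2)}}$.

{\it Step 5: the degrees of $\vp_1$ and $a_1$.} We use \eqref{key}. On its right side the first term has even degree and the second has odd degree, unless they vanish,
so their leading terms cannot cancel. The left side has degree $\deg\vp_1+3g+1$. If $\deg\vp_1>g$, then the right side has degree at least
$2\deg\vp_1+2g+1$, which is larger. So $\vp_1=s\vp_{D^{(1)}}$, and $s>0$ by Step 4. It follows that $\deg(\vp_1a_2-\vp_2a_1)\le2g$, whence
$\deg a_1\le g$ and $a_1=a_{D^{(1)}}+r\vp_{D^{(1)}}$. Comparing the coefficients of $\la^{4g+1}$ in \eqref{key}, we obtain $4s(\kappa-1)=(s-1)^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}, sufficiency]
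Let $Z$ satisfy (A), (B) and (C). Since $\sum|\ga_n|^2<\infty$, expanding the logarithm of each factor of $f$ gives, as $\la\to-\infty$,
\[
-\la\log f(\la)=z_0-\al_0+\sum_{n\in\cN}\bigl(z_n^-+z_n^+-\al_n^--\al_n^+\bigr)\frac{\la}{\la-\al_n^-}+o(1).
\]
The weights $\la/(\la-\al_n^-)$ are uniformly bounded, are monotone in $n$, and tend to $1$. By Abel's test and (A),
\begin{equation}\label{finf}
f(\la)=1+o(1/\la),\qquad\la\to-\infty .
\end{equation}

{\it Step 1: polynomial data.} For each $n\in\cN$ such that both points of $Z\cap\Ga_n$ lie on the same sheet, fix $\la_n\in\ga_n$ with $f(\la_n)\ge1$.
Then $\la_n\in(z_n^-,z_n^+)$, because $f\le0$ on the rest of $\ga_n$. Let $\Sigma_K$ consist of the set $\{\la\in\R:R_K<0\}$ and these points $\la_n$ with $n\le K$.
Let $f_K$ be the product \eqref{f} with $\cN$ replaced by $\cN_K$. By \eqref{sum}, as $K\to\infty$, we have $f/f_K\to1$ uniformly for real
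$\la\le\pi^2(K+\frac12)^2$, and $f_K\to1$ uniformly for $\la\ge\pi^2(K+\frac12)^2$. Together with (B) this gives
\[
f_K\ge1-\delta_K\quad\text{on }\Sigma_K,\qquad 0<\delta_K\to0 .
\]
Move the points $z=z_0,z_n^\pm$, $n\in\cN_K$, to distinct points $\tilde z$ of the corresponding open gaps, keeping their order, so that
$\sum|\tilde z-z|\le1/K$. Let $\tilde f_K$ be the resulting product. As $\tilde z\to z$, each quotient $(\la-\tilde z)/(\la-z)$ is at least
$1-o(1)$ uniformly on $\Sigma_K$. Indeed, it tends to $1$ uniformly away from $z$, and if $z$ is an edge it exceeds $1$ on the adjacent band.
So we can arrange that $\tilde f_K\ge1-2\delta_K$ on $\Sigma_K$ and that $\la_n\in(\tilde z_n^-,\tilde z_n^+)$.

Choose $\kappa_K>(1-2\delta_K)^{-1}$ with $\kappa_K\to1$, and put $N_K=\kappa_KR_K\tilde f_K$, $F_K=R_K-N_K$. We take $\kappa_K$ outside the finite set of
critical values of $1/\tilde f_K$, so that $F_K$ has simple zeros. Since $\kappa_K\tilde f_K>1$ on $\Sigma_K$, we have $F_K>0$ where $R_K<0$, and
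$F_K(\la_n)<0$. At the zeros of $R_K$ we have $F_K=-N_K>0$. As $F_K(\tilde z_n^\pm)>0$, the polynomial $F_K$ has a zero in $(\tilde z_n^-,\tilde z_n^+)$
whenever $\la_n$ is defined.

For each point $(z,y)\in Z$ over $\overline\ga_0$ or $I_n$, $n\le K$, choose $\tilde y=\pm R_K(\tilde z)^{1/2}$ as follows. If $y\ne0$, let
$e_K(\tilde z)\tilde y$ have the sign of $y$. If $y=0$ and $n\ge1$, choose the sign so that the two numbers $\tilde y$ in this gap have opposite signs.
If $y=0$ and $n=0$, the sign is arbitrary. Then $(\tilde z,e_K(\tilde z)\tilde y)\to(z,y)$ as $K\to\infty$, and the assumptions of Lemma \ref{Lpoly} hold for $R_K,N_K$.
We obtain matrices $M_1^K,M_2^K$ and numbers $s_K,r_K$, where $s_K\to1$.

{\it Step 2: the limit.} Apply Lemma \ref{Lappr} to the two sequences of divisors, and let $p_1,p_2\in\Iso(p)$ be the limit potentials along a common subsequence.
Below, $a_j,\vp_j$ belong to $p_j$. For fixed $\la<z_0-1$ we have $e_K^2F_K\to R(1-f)$. The identity \eqref{key} for $M_1^K,M_2^K$ reads
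\[
\frac{4F_K}{\vp_1^K\vp_2^K}=\Bigl(\frac{a_2^K}{\vp_2^K}-\frac{a_1^K}{\vp_1^K}\Bigr)^2-R_K\Bigl(\frac1{\vp_2^K}-\frac1{\vp_1^K}\Bigr)^2 .
\]
Here $a_1^K/\vp_1^K-r_K/s_K\to a_1/\vp_1$, and all the other terms converge. So $(r_K)$ is bounded, and we may assume that $r_K\to r$. Then
\[
\frac{4R(1-f)}{\vp_1\vp_2}=\Bigl(\frac{a_2}{\vp_2}-\frac{a_1}{\vp_1}-r\Bigr)^2-\frac{R(\vp_1-\vp_2)^2}{\vp_1^2\vp_2^2},\qquad\la<z_0-1 .
\]
Let $\la\to-\infty$. The left side tends to zero by \eqref{finf}. The last term and the quotients $a_j/\vp_j$ tend to zero by \eqref{as}. Hence $r=0$.

Thus $e_K\vp_j^K\to\vp_j$ and $e_Ka_j^K\to a_j$. The relation $a^2+\vp c=R$ and the maximum principle show that the remaining entry converges too.
So $e_KM_j^K\to M(\cdot,p_j)$ locally uniformly. Let $(z,y)\in Z$. Passing to the limit in Lemma \ref{Lpoly} ii) with unit vectors $v$, we find
$v\ne0$ such that $M(z,p_2)v=yv=-M(z,p_1)v$. So every point of $Z$ is a state of $T(p_1,p_2)$. By Lemma \ref{Lstates} there are no other states.
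\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2} ii)]
The derivative $\Delta'$ has one simple zero $\la_n$ in each $I_n$, $n\ge1$, and no other zeros. For $n\in\cN$ this zero lies in $\ga_n$. Put
\[
F(\la)=\ve\Bigl(\frac{\Delta'(\la)}{\la-\la_m}\Bigr)^2,
\]
where $\ve>0$ is so small that $F(\la_m)<R(\la_m)$. Then $F\ge0$ on $\R$ and $F=O(E^2|\la|^{-3})$. The function $R-F$ is negative at $\al_0$ and at
the ends of the open gaps. It is positive near $-\infty$ and at each $\la_n$, $n\in\cN$. So it has zeros $z_0<\al_0$ and
$\al_n^-<z_n^-<\la_n<z_n^+<\al_n^+$. It also vanishes at least twice at each degenerate gap. By Lemma \ref{Lfact}, $f=1-F/R$ and (A) holds.
Condition (B) follows from $F\ge0$. Place $d_n$ of the points of the $n$-th gap on the first sheet and the others on the second sheet.
Condition (C) holds because $f(\la_n)=1$ for $n\ne m$, and $d_m=1$. It remains to apply Theorem \ref{T1}.
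\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3} ii)]
Let $\xi_n$ be the point of the first sheet over the prescribed point of $\ga_n$, or the edge $\al_n^-$ if there is no such point.
By part i), the $\xi_n$ belong to a configuration that satisfies (A) and (B). Move all its other eigenvalues to the second sheet.
The result is a configuration that still satisfies (A) and (B), and for which (C) is void. Now apply Theorem \ref{T1}.
\end{proof}

\section{General junctions and dislocations}

The notions of Sections 2 and 3 extend to any period by the scaling $u(x)\mapsto\tau^{-2}u(x/\tau)$. Scaling a biperiodic potential does not change the
counting sequence. We shall use two classical facts about a finite-gap potential \cite{M,Tr}: it is real analytic, and
\begin{equation}\label{trace}
p(t)=\al_0+\sum_{n\in\cN}\bigl(\al_n^-+\al_n^+-2\mu_n(t)\bigr),
\end{equation}
where $\mu_n(t)$ is the Dirichlet eigenvalue of $p(\cdot+t)$. Recall also that
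\begin{equation}\label{shift}
M(\la,p(\cdot+t))=U(t,\la)M(\la,p)U(t,\la)^{-1}.
\end{equation}

On a gap of $T$ consider the line of solutions for $p_2$ decaying at $+\infty$ and the line of solutions for $p_1$ decaying at $-\infty$.
Both extend continuously to the closure of the gap. We call the gap \emph{regular} if the two lines are different at each of its finite ends.
By Lemma \ref{Lrot} the difference of their angles is strictly increasing, and the eigenvalues are the points where it lies in $\pi\Z$.
In the infinite gap there is an eigenvalue exactly when $m_2^+>m_1^-$ at its end. By continuity of the lines, a regular gap remains regular and keeps its
number of eigenvalues under small changes of the period $\tau$ and of the rescaled potentials in $L^2(\T)$. We refer to this as \emph{stability}.
Note also that \eqref{count} applies whenever the two potentials have a common gap, even if they are not isospectral.

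Let the $n$-th gap of $p$ be degenerate and located at $\la_*$, and put $Q=\partial_\la M(\la_*)$. Since $\det M=-R$ has a double zero at $\la_*$ and is non-negative
nearby, $\det Q>0$. As $Q$ is traceless, it fixes no real line and $Q^2$ is scalar. For a line with angle $\beta$, let $\hat Q(\beta)\in(\beta,\beta+\pi)$ be the angle
of its image under $Q$. The function $\hat Q$ is continuous and strictly increasing, and $\hat Q(\hat Q(\beta))=\beta+\pi$.

\begin{lemma}\label{Lopen}
Let $p\in L^2(\T)$, $n$, $\la_*$ be as above, and let $\beta_*\in\R$. For $\ve>0$ there are potentials $p^\ve$, with $p^\ve\to p$ in $L^2(\T)$ as $\ve\to0$, having the following properties.
The $n$-th gap of $p^\ve$ is $(\la_*-\ve,\la_*+\ve)$, and the other gaps have the same lengths as for $p$. On the new gap $\beta(0)=\beta_*$, and $\beta(\pi)\to\hat Q(\beta_*)$ as $\ve\to0$.
\end{lemma}

\begin{proof}
Consider the potentials with the same mean as $p$, the same $G_k$ for $k\ne n$, and $|G_n|=\ve$. By Theorem \ref{Tgap} they form a circle of mutually isospectral
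potentials, which shrinks to $p$ as $\ve\to0$. The map that assigns to such a potential its line $\ell$ at the edge $\al_n^-$ is continuous, and it is injective by Lemma \ref{Luniq}.
So it maps the circle onto $\R P^1$. Choose the potential whose line has angle $\beta_*$, and add a constant, tending to zero, to center the gap at $\la_*$.

Let $M^\pm=M(\la_*\pm\ve,p^\ve)$. These matrices are non-zero and nilpotent, and $Q^\ve=(M^+-M^-)/2\ve\to Q$. If $v\in\ker M^-$, then
$Q^\ve v=M^+v/2\ve\in\ker M^+$. Hence $\ker M^+=Q^\ve\ker M^-$ for small $\ve$, which gives the last assertion.
\end{proof}

The next lemma adds one gap with a prescribed number of eigenvalues.

\begin{lemma}\label{Ladd}
Let $k\in\{0,1,2\}$, and let $\la_*$ be a degenerate gap of two locally square integrable periodic potentials $p_1,p_2$. Assume one of the following.

\no i) The matrices $Q_1$ and $Q_2$ are not proportional.

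\no ii) $p_1=p$, $p_2=p(\cdot+t)$, and $|\Tr U(t,\la_*)|<2$ if $k=1$, while $|\Tr U(t,\la_*)|>2$ if $k\ne1$.

\no Then an arbitrarily small perturbation of $p_1,p_2$, which opens no other gaps, creates at $\la_*$ a regular gap of $T$ with exactly $k$ eigenvalues.
In case ii) the perturbed operator is again a dislocation.
\end{lemma}

\begin{proof}
i) Apply Lemma \ref{Lopen} to $p_1$ with the angle $\beta$ and to $p_2$ with the angle $\beta+\delta$, opening the same gap. As $\ve\to0$, the interval \eqref{count} tends to
\[
\bigl(\delta,\ \pi+\hat Q_2(\beta+\delta)-\hat Q_1(\beta)\bigr).
\]
We have $|\hat Q_2-\hat Q_1|<\pi$ and $\hat Q_2\not\equiv\hat Q_1$. The difference takes both signs. Indeed, if for instance $\hat Q_2(\beta)>\hat Q_1(\beta)=:\beta'$, then
$\hat Q_2(\beta')<\beta+\pi=\hat Q_1(\beta')$. Take $|\delta|$ small. If $\hat Q_2(\beta)>\hat Q_1(\beta)$, the interval contains two multiples of $\pi$ for $\delta<0$, and one for $\delta>0$.
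If $\hat Q_2(\beta)<\hat Q_1(\beta)$ and $\delta>0$, it contains none. In all these cases its ends are not in $\pi\Z$.

ii) Let $\beta\mapsto\beta+h(\beta)$, with $h$ continuous and $\pi$-periodic, be the action of $U(t,\la_*)$ on angles of lines. Apply Lemma \ref{Lopen} to $p$ with the angle $\beta$.
By \eqref{shift}, the interval \eqref{count} for the perturbed dislocation tends to
\[
\bigl(h(\beta),\ \pi+h(\hat Q(\beta))\bigr).
\]
If $|\Tr U|<2$, then $U$ fixes no line and $h$ omits $\pi\Z$. So the interval contains exactly one multiple of $\pi$. If $|\Tr U|>2$, we can choose $h$ so that $|h|<\pi$ and $h$
vanishes at the two eigenlines of $U$. Then $h<0$ on one open arc between them and $h>0$ on the other. Since $Q$ fixes no line, it cannot map the closure of the first arc into itself.
So there is $\beta$ with $h(\beta)<0<h(\hat Q(\beta))$. For this $\beta$ the interval contains two multiples of $\pi$. For $\hat Q(\beta)$ in place of $\beta$ it contains none.
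Again the ends are not in $\pi\Z$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4} i)]
Only sufficiency needs proof. We describe a junction by the triple $(u,\tau,p_2)$, where $u,p_2\in L^2(\T)$ and $p_1(x)=\tau^{-2}u(x/\tau)$.

Start with a potential $p_2$ that has one open finite gap, and with the constant potential $p_1=\al_0(p_2)$. The only gap of $T$ is the infinite one. At its end
$m_1=0$ and $m_2=\psi'(0)/\psi(0)$, where $\psi>0$ is the periodic solution for $p_2$ at $\al_0$. Since $\psi$ is not constant, a translation of $p_2$ makes $m_2$ positive or negative,
as we wish. So the gap is regular and contains $d_0$ eigenvalues.

Suppose that we have a triple with finite-gap potentials, where $p_2$ is not constant, such that:
\begin{itemize}
\item[$(*)$] each gap of $T$ is the intersection of a pair of gaps of $H_1$ and $H_2$, it is regular, and the counting sequence is $d_0,\dots,d_j$; apart from these pairs,
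the closures of the open gaps of $H_1$ and of $H_2$ are disjoint.
\end{itemize}
By stability there is a ball $B_j$ around this triple in which all these properties persist, as far as the gaps opened so far are concerned. We take its radius less than $2^{-j}$ and,
if $j\ge1$, its closure inside $B_{j-1}$.

All high gaps of $u$ and $p_2$ are degenerate, and they lie at $(\pi n)^2+O(1)$. So after an arbitrarily small change of $\tau$ the potentials $p_1,p_2$ have a common degenerate gap $\la_*$ above
all open gaps. If $Q_1$ and $Q_2$ are proportional, replace $p_2$ by $p_2(\cdot+t)$ with small $t$. By \eqref{shift}, $Q_2$ becomes $Q_2(t)=U_2(t,\la_*)Q_2U_2(t,\la_*)^{-1}$, with the same determinant.
If $Q_2(t)$ were proportional to $Q_1$ for all small $t$, it would be constant. Then $Q_2$ would commute with, and hence be proportional to, each of the matrices
$U_2'U_2^{-1}=\bigl(\begin{smallmatrix}0&1\\p_2(t)-\la_*&0\end{smallmatrix}\bigr)$. So the analytic function $p_2$ would be constant, which it is not.
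Thus we may apply Lemma \ref{Ladd} i) with $k=d_{j+1}$. We obtain a triple in $B_j$ that satisfies $(*)$ with $j+1$ in place of $j$.

If $d$ is finite, the process stops. Otherwise the triples converge to a point lying in all the balls $B_j$. A gap of $u$ or $p_2$ that was never opened remains degenerate in the limit.
So the limit operator has exactly the gaps that we constructed, and its counting sequence is $d$.
\end{proof}

For dislocations we need points $\la_*$ that satisfy condition ii) of Lemma \ref{Ladd}.

\begin{lemma}\label{Ltr}
Let $p$ be a non-constant 1-periodic finite-gap potential, let $t\in\R$, and fix one of the two inequalities $|\Tr U(t',\la_*)|<2$ and $|\Tr U(t',\la_*)|>2$.

\no i) It holds for some $t'$ arbitrarily close to $t$ and some arbitrarily high degenerate gap $\la_*$.

\no ii) Let $p(\cdot+t)\ne p$, and let $J\subset\sigma(H)$ be an open interval. Then it holds for some $t'\in t+\Z$ and some $\la_*\in J$ that is a degenerate gap of $p$ regarded
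as an $L$-periodic potential, for a suitable integer $L$.
\end{lemma}

\begin{proof}
i) By analyticity there is a compact interval $J'$ of positive length, arbitrarily close to $t$, on which $p(t')\ne p(0)$. Uniformly on $J'$, as $\la\to+\infty$,
\[
\Tr U(t',\la)=2\cos(\sqrt\la\,t')+o(1),\qquad \vt'(t',\la)-\vp(t',\la)=-\sqrt\la\sin(\sqrt\la\,t')+O(1).
\]
Let $\la_*$ be a high degenerate gap. The first function vanishes somewhere on $J'$, which gives the first inequality. At a zero $t'\in J'$ of the second function, $U(t',\la_*)$
is symmetric and has determinant $1$. So $|\Tr U|>2$ unless $U=\pm I$. In the latter case $\partial_\la M(\la_*)$ is the same for $p$ and $p(\cdot+t')$, by \eqref{shift}. Then the function
\[
\frac{\vp(\la,p(\cdot+t'))}{\vp(\la,p)}=\prod_{n\in\cN}\frac{\la-\mu_n(t')}{\la-\mu_n(0)}=1+\frac{p(t')-p(0)}{2\la}+O(\la^{-2})
\]
equals $1$ at $\la_*$; here we used \eqref{prod} and \eqref{trace}. This is impossible for large $\la_*$.

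ii) Shrinking $J$, we may assume that $\Delta=\cos\theta$ on $J$, with $\theta\in(0,\pi)$ strictly monotone. Then $U(1,\la)=I\cos\theta+V\sin\theta$, where $V=M/\sin\theta$ and $V^2=-I$.
Write $U=U(t,\la)$. For $j\in\Z$ we have $U(t+j,\la)=U\,U(1,\la)^j$, and so
\[
\Tr U(t+j,\la)=\Tr U\,\cos j\theta+\Tr(UV)\sin j\theta=\varrho\cos(j\theta-\theta_0),
\]
where $\varrho\ge0$ and $\theta_0$ depend on $\la$. In a basis in which $V$ is the rotation through a right angle,
\[
\varrho^2=(U_{11}+U_{22})^2+(U_{12}-U_{21})^2=4+(U_{11}-U_{22})^2+(U_{12}+U_{21})^2 .
\]
So $\varrho>2$ unless $U$ commutes with $M$. By \eqref{shift} and the Borg--Marchenko theorem, they cannot commute on an interval, since $p(\cdot+t)\ne p$. Hence there is a compact subinterval
on which $\varrho$ is bounded and $\min\varrho>2$. For a large prime $L$ choose $\la_*$ in it with $\theta=\pi l/L$, $0<l<L$. Modulo $\pi$, the numbers $j\theta$ run through all multiples of $\pi/L$.
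So each of the two inequalities holds for some $j$. Finally, $U(L,\la_*)=\pm I$, which means that $\la_*$ is a degenerate gap for the period $L$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4} ii)]
Necessity follows from \eqref{bounds} and Theorem \ref{T2} i). Conversely, let \eqref{bounds} hold and let $d_m=1$, $m\ge1$. Take a potential $p$ with one open finite gap, and let $\psi>0$ be the
periodic solution at $\al_0$. The function $\psi'/\psi$ is not constant. So we can choose the origin and $t$ so that $(\psi'/\psi)(t)-(\psi'/\psi)(0)$ is positive if $d_0=1$ and negative if $d_0=0$.
By Lemma \ref{Lstates} i), the infinite gap of $T(p,p(\cdot+t))$ is regular and contains $d_0$ eigenvalues. By Theorem \ref{T2} i), the finite gap is regular and contains one eigenvalue.
It will be the $m$-th gap.

Replacing $t$ by $t'\in t+\Z$ does not change the operator. So Lemmas \ref{Ltr} ii) and \ref{Ladd} ii) allow us to open, in the band just below this gap, a regular gap with any prescribed number of eigenvalues.
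By stability the existing gaps keep their eigenvalues. We rescale the period to $1$ and repeat. After $m-1$ such steps we have a finite-gap dislocation with regular gaps and counting sequence $d_0,\dots,d_m$.

From now on the period is fixed. By Lemmas \ref{Ltr} i) and \ref{Ladd} ii), an arbitrarily small change of $(p,t)\in L^2(\T)\times\R$ adds a regular gap, above all the previous ones, with any prescribed
number of eigenvalues. We add the gaps $m+1,m+2,\dots$ in this way, using nested balls as in the proof of part i). The resulting dislocation has counting sequence $d$. It has an eigenvalue, so $p(\cdot+t)\ne p$.
\end{proof}

\end{document}
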